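# Signs of Morse flow trees from rational functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karlsson proved that the coherent sign of a rigid holomorphic disk converging to a Morse flow tree is eventually constant, and that in dimension $n>1$ it can be computed from the tree. We give a short proof. In a suitable holomorphic frame, the linearized problem of the whole disk is a problem about rational functions with prescribed boundary zeros and poles. Its orientation is the ordered product of these zeros and poles, and the sign is one determinant. The resulting formula is explicit for every $n\ge 1$.

## 1. Introduction

Let $\Lambda\subset J^1M$ be a closed spin Legendrian submanifold of dimension $n$, and scale it in the fibres by a small $\lambda>0$. Ekholm [E], extending work of Floer and of Fukaya–Oh [FO], showed that its rigid holomorphic disks correspond to rigid Morse flow trees. Ekholm, Etnyre and Sullivan [EES1, EES2], following [FOOO], oriented the disks coherently. Signs of trees were found in the setting of knot contact homology in [EENS].

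The general result is due to Karlsson [K1, Theorem 1.1]. There is a coherent orientation scheme for which the sign of disks $u_\lambda$ converging to a rigid tree $\Gamma$ is independent of small $\lambda$. For $n>1$ this sign is computed from intersections of oriented flow manifolds and combinatorial data. For $n=1$ her algorithm [K2] leaves four signs undetermined.

Hers is the only proof I know. It cuts the tree into elementary pieces, stabilizes their operators, and follows orientations through a sequence of gluings. The constants attached to the vertices are then found from Legendrian isotopies and case-by-case computations.

**What is new.** The proof below has three ingredients:

1. one compactness argument, which trivializes the linearized problem over the whole disk (Lemma 3);
2. a computation with quadratic polynomials, which orients any problem of zeros and poles (Lemma 1);
3. the expansion of one determinant (Section 5).

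It needs no auxiliary directions, no gluing of partial trees and no separate computation of vertex constants. The formula also covers $n=1$ and non-orientable $M$.

We import the geometric description of Ekholm's disks (§2.3), the canonical orientation over the closed disk (§3.2), and standard gluing. We use no lemma of [K1], nor the inductive description of kernels in [E, Proposition 6.20].

Flow-outs, the marking of ends and the comparison with a default framing appear in [K1]. The treatment of caps and the use of Pin groups follow Seidel [S, §§11–12]. Averaging across strips is a standard device in adiabatic limits. The recursion in §2.2 has the shape of the tree formulas of Kontsevich–Soibelman [KS].

## 2. The theorem

### 2.1. Trees and choices

We keep the standing assumptions of [E, K1]. The front has only cusp edges, and also swallowtails if $n=2$. The Legendrian and the metric are perturbed as in [E, §4], which in particular rounds the cusps.

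A rigid tree $\Gamma$ is rooted at a Reeb chord $a$. Each edge is a flow line of $X=-\nabla(f_0-f_1)$, where $f_0>f_1$ are the heights of two sheets. The leaves are negative punctures and ends. The other vertices are 2-valent switches and 3-valent vertices of type $Y_0$ or $Y_1$. We regard a 2-valent puncture as a $Y_0$-vertex with one constant half-infinite edge.

The tree is cut out by the following *incidence conditions*:

- the root edge lies in $W^u(a)$, and the edge to a puncture $b$ lies in $W^s(b)$;
- each $Y_1$-vertex lies on the projected cusp edge;
- each switch lies on the tangency locus, the codimension two set where the flow is tangent to the projected cusp edge.

Rigidity means that these conditions are transverse and leave no freedom except a shift of time.

Ends, switches and $Y_1$-vertices are *cusp vertices*. At such a vertex, let $H$ be the tangent space of the projected cusp edge. Let $\nu$ be its unit normal pointing to the side over which the two merging sheets lie, and put $\nu^*=\langle\nu,\cdot\rangle$. At an end, $\nu^*(X)<0$. At a switch, $K\subset H$ denotes the tangent space of the tangency locus, and $X\notin K$.

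Projection to $M$ identifies the tangent spaces of the two sheets over an edge $e$. Put $\mu_e=0$ if this identification preserves the orientation of $\Lambda$, and $\mu_e=1$ otherwise. Define $\mu_c$ likewise for a chord $c$. Modulo 2, the degree of $c$ is $|c|=\dim W^u(c)+\mu_c+1$.

The initial choices are these.

- An orientation of each $W^u(c)$. Let $\omega_c$ be a decomposable form on $T_cM$ with kernel $T_cW^s(c)$ that is positive on $T_cW^u(c)$.
- An orientation of $\mathbb C$. Put $\kappa=-1$ for the standard one and $\kappa=1$ for the other.
- A spin structure on $\Lambda$.

Let $\mathrm{Pin}$ be the double cover of $O(n)$ generated by unit vectors $x$ with $x^2=\kappa$, where $x$ covers the reflection in $x^\perp$. The spin structure gives a principal Pin bundle $\mathcal P$ over $\Lambda$. For each chord $c$, with upper and lower endpoints $c^\pm$, fix a lift $\mathcal P_{c^+}\cong\mathcal P_{c^-}$ of the identification by projection. The other lift changes the sign of the generator $c$.

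### 2.2. The formula

**The spin sign.** Choose an orthonormal frame of $TM$ along $\Gamma$. Away from the cusps it induces a frame of $T\Lambda$ along the oriented lift of $\Gamma$. Start at $a^+$ with a point of $\mathcal P$ over this frame, and carry it along the lift.

Continued through a cusp, the frame arrives reflected in $H$. Correct this by multiplying by $\nu$ at an end, and by $\nu^{-1}$ at a switch or $Y_1$-vertex. At chords, use the fixed lifts. We return to $\operatorname{sp}(\Gamma)=\pm1$ times the starting point.

**The intersection sign.** Working from the leaves to the root, we define a form $\omega_e$ along each edge, invariant under the linearized flow. Write $d_e$ for its degree and put $|e|=d_e+\mu_e+1$.

At a vertex, let $e$ be the incoming edge and $X$ its velocity. Subscripts $1,2$ refer to the outgoing edges $e_1,e_2$. At a 3-valent vertex, $e_1$ is the one that shares its upper sheet with $e$.

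| Vertex | $\omega_e$ |
|---|---|
| negative puncture $b$ | $\omega_b$ |
| end | $1$ |
| switch on the lower sheet | $\omega_1\wedge\nu^*$ |
| switch on the upper sheet | $(-1)^{\mu_1}\,\omega_1\wedge\nu^*$ |
| $Y_0$ | $(-1)^{d_1+\mu_1\lvert e_2\rvert}\,\iota_X(\omega_1\wedge\omega_2)$ |
| $Y_1$ | $(-1)^{d_1+1+(\mu_1+1)\lvert e_2\rvert}\,\iota_X(\omega_1\wedge\nu^*\wedge\omega_2)$ |

Thus $\omega_e$ coorients the flow-out of the part of $\Gamma$ beyond $e$. A wedge product coorients a transverse intersection, and $\iota_X$ coorients the manifold which that intersection sweeps out under the flow. If $M$ is oriented, coorientations are equivalent to orientations.

We allow the rounding to bend the tree at a switch. In the switch rules, $\nu^*$ then means the covector with kernel $K+\mathbb RX_{\rm in}$ and $\nu^*(\nu)=1$. The form $\omega_1$ is first pulled back by any linear map that fixes $K$ and sends $X_{\rm in}$ to $X_{\rm out}$. This convention changes nothing when $X_{\rm in}=X_{\rm out}\in H$.

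If $a$ is 1-valent, let $e$ be the root edge and choose a covector $\eta$ with $\eta(X)>0$. Define $\operatorname{int}(\Gamma)$ to be the sign of $\eta\wedge\omega_e$ on $W^u(a)$. If $a$ is 2-valent, then $\omega_a,\omega_1,\omega_2$ are numbers, and $\operatorname{int}(\Gamma)$ is the sign of $(-1)^{\mu_1|e_2|}\omega_a\omega_1\omega_2$. We will see that rigidity makes these quantities nonzero.

> **Theorem.** Let $n\ge1$ and fix the choices above. There is a coherent orientation $\varepsilon$ of the rigid disks with the following property. If rigid disks $u_\lambda$ converge to a rigid flow tree $\Gamma$ in the sense of [E], then for all sufficiently small $\lambda$,
> $$\varepsilon(u_\lambda)=\operatorname{sp}(\Gamma)\operatorname{int}(\Gamma).$$

The right side does not depend on $\lambda$, so this contains [K1, Theorem 1.1].

### 2.3. The convergence

Ekholm's domains consist of long strips, one for each edge, joined by pieces of bounded size. We count his edge points, where $DX$ may jump, as extra 2-valent vertices. We describe the domains after uniformization by the upper half-plane $\mathbb H$, with the positive puncture at $\infty$.

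For each end, mark the point where the boundary crosses the cusp edge. The leaves become points $p_1<\dots<p_N$. For an edge $e$, let $p_e$ be the first leaf beyond it. The strip coordinate $w=\tau+is$, $0\le s\le1$, is given by
$$z=p_e-e^{-\pi w}.$$
The side $s=0$ lies on the upper sheet.

Let $T$ be flow time on $\Gamma$. Each vertex $v$ other than a puncture has a position $\tau_v$, with $\lambda\tau_v\to T(v)$. The strip of an edge runs between the positions of its vertices. Near $v$ we use the coordinate $z_v=e^{\pi\tau_v}(z-p_e)$, where $e$ is the incoming edge. The strips of $e,e_1,e_2$, as far as these edges exist, converge in this coordinate to punctured neighbourhoods of $\infty,0,1$. We call these points *nodes*.

Let $F$ be the tangent plane of the Lagrangian along the boundary of $u=u_\lambda$. We use the following properties of the construction in [E, §§4–6].

**(E1)** The metric is flat near $\Gamma$. A parallel frame identifies the linearized operator $D_u$ with $\bar\partial$ on $\mathbb C^n$-valued functions with boundary values in $F$. In the coordinates above, the derivatives of $F$ are bounded uniformly in $\lambda$. Over a fixed neighbourhood of each chord, both sheets are affine.

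**(E2)** On each strip, outside a fixed distance from the vertices, $F=(1+i\lambda A_s)\mathbb R^n$ on the side $s\in\{0,1\}$. The real matrices $A_s$ are uniformly bounded. As functions of $T=\lambda\tau$,
$$A_1-A_0\to DX,\qquad \lambda^{-1}\partial_\tau u\to X,$$
locally uniformly on the open edge.

**(E3)** In the coordinate $z_v$, $F$ converges smoothly away from the nodes to a boundary condition $F_v$ that equals $\mathbb R^n$ near the nodes. Unless $v$ is a cusp vertex, $F_v=\mathbb R^n$ everywhere. At a cusp vertex, $F_v\subset\mathbb C\nu\oplus H$. The line $F_v\cap\mathbb C\nu$ equals $\mathbb R\nu$ except along the *bend*, where the boundary passes the cusp. There it turns by $\pi$ at an end, and by $-\pi$ at a switch or $Y_1$-vertex. Finally, $F_v\supset H$ at ends and $Y_1$-vertices, and $F_v\supset K$ at switches.

The same description is the starting point of [K1] (see §§2.2, 3.1 and 4.1 there), with the stronger condition $F_v\supset H$ at switches. It is enough to prove the theorem along a subsequence of any given sequence $\lambda\to0$, so we pass to subsequences freely.

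## 3. Orientations

Equalities between orientations are understood up to positive factors.

### 3.1. Columns, rows, poles and zeros

We can enlarge the domain of a Fredholm operator by a vector $x$ (a *column*), or impose a linear condition $\alpha=0$ (a *row*). Each operation induces an isomorphism of determinant lines, written as left multiplication by $x$ or $\alpha$. For surjective operators, $x$ acts by exterior multiplication with a kernel vector congruent to $x$, and $\alpha$ acts by contraction.

These symbols anticommute. If $\alpha(x)>0$ and $\alpha$ vanishes on the old domain, then $\alpha x=1$.

A complex Cauchy–Riemann operator with totally real boundary condition has local *real frames*: holomorphic frames whose real span along the boundary is the boundary condition. In such a frame, at a boundary point $q$, we may

- allow a *pole* $x/(q-z)$, for a nonzero vector $x\in\mathbb R^n$; or
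- impose a *zero* $\alpha(f(q))=0$, for a nonzero covector $\alpha$.

The result is again such an operator. To get a real frame for it, divide $x$ by $q-z$, or multiply a vector transverse to $\ker\alpha$ by $q-z$. A pole is a column and raises the Maslov index by one. A zero is a row and lowers it by one. Each is undone by a modification of the other kind.

### 3.2. Caps

We use the following standard result [FOOO, §8.1], [EES1, §§3 and 4.4].

> **Canonical orientation.** A Cauchy–Riemann operator on the closed disk with spin totally real boundary condition has a canonical orientation. This orientation is continuous in families, and is reversed when the spin structure is changed. Allowing a simple pole along a complex line at an interior point multiplies it by the orientation of the complex line of residues.

The last property is immediate from the construction, which pinches off a sphere and uses the complex orientation there. One puts the pole on the sphere.

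A *cap* for a chord $c$ is a Cauchy–Riemann problem on $\mathbb H$ whose end at $\infty$ is that of a positive puncture at $c$. Its boundary condition carries a spin structure extending those at $c^\pm$.

Closing the end with a fixed problem identifies the orientations of any two caps for $c$. Any two caps are related by deformations, interior poles and changes of spin structure. So the three properties above determine this identification. In particular, it commutes with gluing the caps into a larger problem.

Near $c$ the matrices $A_0,A_1$ are constant. There is a real matrix $S=\lambda(A_1-A_0)+O(\lambda^2)$ such that
$$(1+i\lambda A_0)e^{iS}\mathbb R^n=(1+i\lambda A_1)\mathbb R^n.$$
Hence, for any $\tau_c\in\mathbb R$,
$$\Psi_c=(1+i\lambda A_0)e^{(w-\tau_c)S}$$
is a real frame on the strip. We use it to extend the bundle over a puncture at $c$.

Let $U_c^u,U_c^s$ be the unstable and stable subspaces of $S$. They converge to $T_cW^u(c)$ and $T_cW^s(c)$. Expand $f$ in powers of $e^{\pi w}$. A holomorphic section $\Psi_cf$ decays at a negative puncture exactly when $f$ extends there with value in $U_c^s$. At a positive puncture, the condition is that the value lies in $U_c^u$.

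We also write $\omega_c$ for a product of covectors that cuts out $U_c^s$ and converges to $\omega_c$.

Let $\mathcal O_c$ be the infinite strip, extended over $\tau=+\infty$. In the frame $\Psi_c$ this is the trivial problem on $\mathbb H$, with real boundary values and $f(\infty)\in U_c^u$. It is surjective with kernel $U_c^u$. Orient it by $\mathrm{or}_c$, where $\omega_c\,\mathrm{or}_c=1$. Lift $\Psi_c$ to $\mathcal P$ on both sides of the strip, compatibly with the identification $\mathcal P_{c^+}\cong\mathcal P_{c^-}$.

### 3.3. Words

A *word* $W=\gamma_1\cdots\gamma_k$ is a list of poles and zeros at boundary points $q_1<\dots<q_k$. Let $W\mathcal O_c$ be the modified problem.

At each $q_j$, the standard frame of its boundary condition jumps by a reflection. We lift the jump by the rule of §2.2: continue the frame through $q_j$, then multiply by $x/|x|$ for a pole, or by $(\alpha/|\alpha|)^{-1}$ for a zero. If $k\equiv\mu_c \pmod 2$, this defines a spin structure that makes $W\mathcal O_c$ a cap. We call it the *word structure*.

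**Lemma 1.** *The orientations $W\,\mathrm{or}_c$ of the caps $W\mathcal O_c$ all correspond to one another.*

*Proof.* The orientation and the word structure depend continuously on the letters. Both are reversed when a letter is negated. So we may assume that every letter is $x$ or $x^*=\langle x,\cdot\rangle$, for one unit vector $x$.

Deleting adjacent pairs reduces every word to $\emptyset$, $x$ or $x^*$. Moreover, $xx^*x^*$ reduces to both $x$ and $x^*$. It therefore suffices to check one deletion, of letters at $q<q'$. Only the $x$-component is involved.

*A zero and a pole.* Let the two points collide. The bundle converges to that of the shorter word. For the order $x^*x$, the row takes the value $1/(q'-q)>0$ on the column. For the order $xx^*=-x^*x$, it takes a negative value. In both cases the pair acts as $1$ in the limit. Its product in Pin is also $1$.

*Two poles.* Put $Q=(z-q)(z-q')$. Then
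$$\frac1{q-z}\wedge\frac1{q'-z}=(q-q')\,\frac1Q\wedge\frac zQ .$$
Deform $Q$ through real monic quadratics until it has a root $z_0$ in the open half-plane. This gives the shorter word with an interior pole. The residues of $1/Q$ and $z/Q$ at $z_0$ have ratio $z_0$, so they form a positive basis for the standard orientation of $\mathbb C$.

Since $q<q'$, the pair acts as $\kappa$ times the chosen orientation of the residue line. Its product in Pin is $x^2=\kappa$, so the spin structure also differs by $\kappa$ from that of the shorter word. The two signs cancel.

*Two zeros.* These require divisibility by $Q$. The product of the two rows takes the value $q-q'$ on $1\wedge z$. The same deformation gives an interior zero and a factor $\kappa$. This cancels against $x^{-2}=\kappa$. ∎

Write $o_c$ for the resulting orientation of any cap for $c$.

### 3.4. The orientation scheme

If $\mu_c=1$, choose a pole $x_c$ on the side $s=0$ of $\mathcal O_c$. Let $y_c$ be the row that removes it, so that $y_cx_c=1$. If $\mu_c=0$, put $x_c=y_c=1$. Imposing the rows $\omega_cy_c$, with $\omega_c$ evaluated at $\tau=+\infty$, turns the cap $x_c\mathcal O_c$ back into the infinite strip. Moreover, $\omega_cy_c\,o_c=1$.

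Let $u$ be any disk with positive puncture $a$ at $\infty$ and negative punctures $b_1,\dots,b_m$. Gluing the caps $x_{b_j}\mathcal O_{b_j}$ to $D_u$ gives a cap $\widehat D_u$ for $a$. Concretely, we extend the bundle over each negative puncture and allow the pole $x_{b_j}$.

Let $t_j$ be the column that moves the $j$th puncture to the right. Put
$$\ell_j=t_j\,\omega_{b_j}y_{b_j},$$
which has parity $|b_j|$. We orient the space of parametrized disks by
$$o(u)=\ell_1\cdots\ell_m\,o_a .$$
Since $\omega_by_bo_b=1$, this is the usual capping construction.

If $u$ is rigid, the tangent space is spanned by the translation $t$ and the dilation $\delta$ of $\mathbb H$, acting by push-forward. Define
$$o(u)=\varepsilon(u)\;t\wedge\delta. \tag{1}$$

**Lemma 2.** *The signs are coherent: the graded derivation defined by $\partial a=\sum_u\varepsilon(u)\,b_1\cdots b_m$ satisfies $\partial^2=0$.*

*Proof.* By compactness and gluing [EES2], the ends of the one-dimensional moduli spaces consist of disks $u''$ obtained by gluing a rigid disk $u'$ to a rigid disk $u$ at some $b_j$.

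The cap $\widehat D_{u''}$ is $\widehat D_u$ with its $j$th cap replaced by $\widehat D_{u'}$. The identification of caps commutes with gluing. So in $o(u'')$, the block of $\ell$'s belonging to $u'$ may be replaced by $o(u')\,\omega_{b_j}y_{b_j}$, where $o(u')=\varepsilon(u')\,t'\delta'$ acts by linear gluing.

Translating $u'$ has the same effect on $u''$ as moving the $j$th puncture of $u$. Thus $t'=t_j$, and the block equals $-\varepsilon(u')\,\delta'\ell_j$. Hence
$$o(u'')=(-1)^{|b_1|+\dots+|b_{j-1}|}\,\varepsilon(u)\varepsilon(u')\;t\wedge\delta\wedge(-\delta').$$
The vector $-\delta'$ shrinks $u'$, so it points towards the broken disk. Each coefficient of $\partial^2a$ therefore counts the oriented boundary of a compact one-manifold. ∎

## 4. A global frame

Now let $u=u_\lambda\to\Gamma$. On the edge of each puncture $c$, fix a time $T_c$ beyond which, towards $c$, the edge stays in the affine neighbourhood. Put $\tau_c=T_c/\lambda$. We call the half-strip from $\tau_c$ to the puncture its *tail*.

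For each cusp vertex, choose a point $q_v$ on the bend. At an end, take the marked point. Form a bundle $\mathcal V$ on the closed disk from $D_u$ as follows.

- Extend over every puncture, including $a$, by means of $\Psi_c$.
- At a switch or $Y_1$-vertex, allow a pole at $q_v$ along a line converging to $F_v\cap\mathbb C\nu$.
- At an end, impose at $q_v$ the zero of a covector whose kernel converges to $H$.

Let $\mathcal V_v$ be the limit of $\mathcal V$ in the coordinate $z_v$. At a cusp vertex, its $\mathbb C\nu$-valued sections form a line subbundle with trivial quotient. This subbundle has Maslov index $0$, because the modification cancels the turn. It therefore has a nowhere vanishing section, and its $\bar\partial$-operator is onto. In particular, the constant sections of the quotient lift.

Hence $\mathcal V_v$ has a real frame $\Psi_v$ with
$$\Psi_v(\infty)=1,\qquad \Psi_v\nu=g\nu,\qquad \Psi_v\equiv1 \pmod{\mathbb C\nu}. \tag{2}$$
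The function $g$ has a simple zero at $q_v$ if $v$ is an end, and a simple pole there otherwise. It has no other zeros or poles. At the remaining vertices put $\Psi_v=1$. Let $B_{v,j}\in GL_n(\mathbb R)$ be the value of $\Psi_v$ at the node of $e_j$.

Define a matrix function $\Phi$ on $\Gamma$ by three rules:

- $\Phi(T_a)=1$ on the root edge;
- $\dot\Phi=DX\,\Phi$ along edges;
- on passing through $v$ into $e_j$, multiply on the left by $B_{v,j}$.

Write $\Phi(v)$ for the incoming value at $v$. Define an approximate frame by
$$\Psi^0=\begin{cases}\Psi_v\,\Phi(v)&\text{within distance }\lambda^{-1/2}\text{ of }v,\\ \Psi_c\,\Phi(T_c)&\text{on the tail of }c,\\ \Phi(\lambda\tau)&\text{elsewhere.}\end{cases}$$

We measure sections in the frame $\Psi_c$ on tails, in convergent local frames of $\mathcal V$ near the points $q_v$, and in $\mathbb C^n$ elsewhere.

**Lemma 3.** *For small $\lambda$, the bundle $\mathcal V$ has a global real frame $\Psi$ with $\Psi_a^{-1}\Psi=1$ at $\infty$. Moreover, $\Psi-\Psi^0\to0$ uniformly.*

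*Proof.* Let $\zeta=\zeta_\lambda$ be holomorphic sections of $\mathcal V$ with $\sup|\zeta|\le1$. We claim that, along a subsequence, $\zeta-\Psi^0\xi\to0$ uniformly for some $\xi\in\mathbb R^n$.

*Strips.* Take points outside the tails whose distance from the vertices tends to infinity. Around them, elliptic compactness gives a bounded holomorphic limit on $\mathbb R\times[0,1]$ with real boundary values. By reflection and Liouville's theorem, this limit is constant. So at such points $\zeta$ differs by $o(1)$ from its mean
$$m(\tau)=\int_0^1\operatorname{Re}\zeta(\tau+is)\,ds .$$
Wherever (E2) applies, the Cauchy–Riemann equation gives
$$m'(\tau)=\lambda\bigl(A_1\operatorname{Re}\zeta(\tau+i)-A_0\operatorname{Re}\zeta(\tau)\bigr).$$
Thus $m$ is uniformly Lipschitz in $T=\lambda\tau$, up to a fixed distance from the vertices. A subsequence converges uniformly. By dominated convergence, its limit solves $\dot m=DX\,m$.

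*Vertices.* In the coordinate $z_v$, a subsequence converges away from the nodes to a bounded section of $\mathcal V_v$. This section extends over the nodes, so it equals $\Psi_v\xi_v$ for a real vector $\xi_v$. The mean of its real part over a small semicircle about a node is its value at that node. Hence the limit of $m$ has incoming value $\xi_v$ and outgoing values $B_{v,j}\xi_v$. It follows that $m\to\Phi\xi$ for some $\xi$.

*Tails.* By reflection, $\Psi_c^{-1}\zeta$ is holomorphic on a disk. It tends to $\Phi(T_c)\xi$ on the boundary circle, and hence everywhere by the maximum principle. This proves the claim.

The vector $\xi$ is the limit of the values of $\zeta$ at $\infty$. Applying the claim to sections of norm one shows that $\sup|\zeta|\le C|\zeta(\infty)|$ for all holomorphic sections, when $\lambda$ is small.

A small correction of $\Psi^0$ is a continuous frame on the disk that spans the boundary condition. So $\mathcal V$ has Maslov index $0$ and Fredholm index $n$. Evaluation at $\infty$ is therefore an isomorphism from the holomorphic sections to $\mathbb R^n$.

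Let $\Psi$ be its inverse. The claim gives $\Psi-\Psi^0\to0$. Since $\Psi^0$ is uniformly invertible, $\Psi$ is a frame. ∎

## 5. Proof of the theorem

We use $\Phi$ to identify the tangent spaces along $\Gamma$ with $\mathbb R^n$. At a vertex we use the incoming value.

### Step 1. The word of the disk

To recover $\widehat D_u$ from $\mathcal V$, undo the modifications at the cusp vertices, allow the poles $x_b$, and impose the condition at $\infty$. So in the frame $\Psi$,
$$\widehat D_u=W\mathcal O_a .$$
The word $W$ has a pole $x_j$ for each end and for each negative puncture with $\mu_b=1$. It has a zero $\alpha_v$ for each switch and each $Y_1$-vertex. The letters occur in boundary order.

By (2), we can normalize the letters so that $x_j\to\nu$ at ends and $\alpha_v(\nu)=1$. Let $y_j$ be the row that removes $x_j$.

Consider a maximal chain of edges joined at 2-valent vertices. On its strip put
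$$h=\lambda^{-1}\Psi^{-1}\partial_\tau u,\qquad \partial_\tau u=\pi(p_e-z)u'.$$
This function is holomorphic and real on the boundary. If the chain terminates at an end, $h$ extends over the marked point. If the chain starts at the root, $h$ extends over $\infty$.

By (E2) and Lemma 3, $h\to X$ on a semicircle over any interior point of an edge. After reflection, the mean of $h$ over concentric circles is constant. So, in our identification, $X$ is constant along the chain. By the maximum principle,
$$h\to X \tag{3}$$
uniformly between such semicircles, and up to the marked point or $\infty$ in the two cases above. This has two consequences.

*Switches and $Y_1$-vertices.* Constant sections with values in $K$, respectively $H$, are sections of $\mathcal V_v$ without a pole. So these subspaces are killed by $\lim\alpha_v$ and fixed by the $B_{v,j}$. At a switch we also have $\alpha_v(h(q_v))=0$. By (3), $\lim\alpha_v$ then kills $X_{\rm in}$, and $B_{v,1}X_{\rm in}=X_{\rm out}$.

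Hence $\alpha_v\to\nu^*$. A product $B^*\omega\wedge\nu^*$ depends only on the restriction of $B$ to $\ker\nu^*$. We may therefore evaluate the table of §2.2 with constant forms on $\mathbb R^n$.

*Ends.* Here
$$\Psi^{-1}u'=\frac{\lambda}{\pi}\,\frac{h}{p_j-z}.$$
Since $h(p_j)\to X$, $x_j\to\nu$ and $\nu^*(X)<0$, we obtain
$$y_j(u')<0. \tag{4}$$

### Step 2. The spin structure

The word structure of $W\mathcal O_a$ is defined by the boundary values of $\Psi$ and the directions of the letters. It does not change when these data are deformed. By Lemma 3 we may replace $\Psi$ by $\Psi^0$.

Near a cusp vertex, write $F_v\cap\mathbb C\nu=e^{i\theta}\mathbb R\nu$, with $\theta$ continuous and initially zero. The frame used to define $\operatorname{sp}(\Gamma)$ is triangular, as in (2). Its $\nu$-vector is $e^{i\theta}\nu$ before $q_v$ and $-e^{i\theta}\nu$ after $q_v$. This is a positive multiple of $g\nu$, because $e^{-i\theta}g$ is real and changes sign only at $q_v$.

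Triangular frames with this property form a convex set. We can therefore deform the boundary values of each $\Psi_v$ to that frame. This also deforms the matrices $B_{v,j}$ to $1$. At the same time, scale $DX$ to zero in the definition of $\Phi$.

This carries $\Psi^0$ to the lift of the parallel frame, with letters $\nu$ at ends and $\langle\nu,\cdot\rangle$ at the other cusp vertices. Over the tails, the frames $\Psi_c$ and the letters $x_b$ reproduce the fixed lifts at the chords, by the definition of the caps.

So the spin structure of $\widehat D_u$ is the word structure exactly when $\operatorname{sp}(\Gamma)=1$. By Lemma 1,
$$o_a=\operatorname{sp}(\Gamma)\;W\,\mathrm{or}_a. \tag{5}$$

### Step 3. Reordering

Let the marked point of an end move, but constrain its image to a hypersurface of the Lagrangian with conormal $y_j$. By (4), this does not change the moduli space near $u$.

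The variation that moves only the marked point has value $u'$ there. By (4) again, the marking therefore multiplies the orientation by $(-y_j)t_j=t_jy_j$. So an end behaves like a puncture with $\omega_j=1$. Equations (1) and (5) now give
$$\varepsilon(u)\;t\wedge\delta=\operatorname{sp}(\Gamma)\;L\,W\,\mathrm{or}_a,\qquad L=\prod_{j=1}^N t_j\,\omega_j\,y_j. \tag{6}$$

For an edge $e$, let $L_e$ and $W_e$ be the subwords belonging to the part of $\Gamma$ beyond $e$. Let $t_e$ translate all leaves beyond $e$. If $e$ enters a 3-valent vertex $v$, let $\delta_v$ dilate these leaves about $p_e$.

Define words $\Omega_e$ by the table of §2.2, replacing $\wedge$ by juxtaposition, $\nu^*$ by $\alpha_v$, and $\iota_X$ by $\delta_v$. We claim that
$$L_eW_e=t_e\Omega_e. \tag{7}$$
The word $W_e$ has parity $\mu_e$, and $\Omega_e$ has parity $d_e$. So (7) implies that $L_e$ has parity $|e|$. We prove (7) by induction from the leaves.

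- At a leaf, it follows from $y_jx_j=1$.
- At a lower switch, $W_e=W_1\alpha_v$. At an upper switch, $W_e=\alpha_vW_1=(-1)^{\mu_1}W_1\alpha_v$.
- At a $Y_0$-vertex,
$$L_1L_2W_1W_2=(-1)^{\mu_1|e_2|}\,t_{e_1}\Omega_1\,t_{e_2}\Omega_2=(-1)^{d_1+\mu_1|e_2|}\,t_{e_1}t_{e_2}\,\Omega_1\Omega_2 .$$
Now $t_e=t_{e_1}+t_{e_2}$. Modulo the dilations that occur in $\Omega_1\Omega_2$, we also have $\delta_v=(p_{e_2}-p_{e_1})\,t_{e_2}$. So $t_{e_1}t_{e_2}$ may be replaced by $t_e\delta_v$.
- At a $Y_1$-vertex, $W_e=W_1\alpha_vW_2$. Apply the previous case with $W_1\alpha_v$ and $\Omega_1\alpha_v$ in place of $W_1$ and $\Omega_1$.

Let $\Omega$ be the word of the root edge. Fixing $p_1$ removes the factor $t$ from both sides of (6), and leaves
$$\varepsilon(u)\,\delta=\operatorname{sp}(\Gamma)\;\Omega\,\mathrm{or}_a. \tag{8}$$

### Step 4. The determinant

Represent $\delta_v$ by the vector field $\frac\pi\lambda\,\chi\,(z-p_e)\partial_z$. Here the cutoff $\chi$ rises from $0$ to $1$ across a bounded piece of the strip, over an interior point of the incoming edge $e$. In the frame $\Psi$, the corresponding variation $f$ of $u$ solves
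$$\bar\partial f=-h\,\bar\partial\chi .$$

Split the Laurent series of $h$ about $p_e$ as $h_++h_-$, where $h_-$ consists of the negative powers. The solution that vanishes at $\infty$ is
$$f_v=h_--\chi h .$$
It extends as $-h_+$ inside the cutoff region and as $h_-$ outside it. Let $X_v$ be the incoming velocity at $v$. By (3), $f_v\to-X_v$ at the punctures and cusp points at or beyond $v$, and $f_v\to0$ at all the others.

The linearized problem is thus a finite system of rows on $U_a^u\oplus\bigoplus_v\mathbb R\delta_v$. In the limit, a row $\beta$ sends $\xi+\sum r_v\delta_v$ to
$$\beta\Bigl(\xi-\sum r_vX_v\Bigr),$$
where the last sum runs over the 3-valent vertices at or before the position of $\beta$.

These are the linearized incidence conditions of $\Gamma$: the vector $\xi$ moves the root edge, and $r_v$ shortens the edge entering $v$. By rigidity they are independent, and their kernel is the shift of time.

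Choose a functional $\eta$ that is positive on $\delta$, as follows.

- If $a$ is 1-valent, use the covector $\eta$ of §2.2 on $U_a^u$. Near $a$, the dilation changes $u$ by $\frac1\pi\partial_\tau u$, so $\eta(\delta)>0$ by (3).
- If $a$ is 2-valent, use the coordinate $r_v$ of the first vertex.

In both cases $\eta$ is nonzero on the shift of time. By (8),
$$\varepsilon(u)=\operatorname{sp}(\Gamma)\,\operatorname{sign}\bigl(\eta\,\Omega\,\mathrm{or}_a\bigr).$$
The number $\eta\,\Omega\,\mathrm{or}_a$ is a determinant, and by the preceding remarks it has a nonzero limit.

Expand the limit along the columns $\delta_v$, starting with those farthest from the root. Each occurs in a subword $\delta_v\beta_1\cdots\beta_k$. Its only nonzero entries are the numbers $-\beta_i(X_v)$. The expansion replaces this subword by
$$\sum_i(-1)^{i-1}\beta_i(X_v)\,\beta_1\cdots\widehat{\beta_i}\cdots\beta_k=\iota_{X_v}(\beta_1\wedge\dots\wedge\beta_k).$$
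The one exception is the first vertex when $a$ is 2-valent, where $\eta\,\delta_v=1$.

The expansion therefore reproduces the recursion of §2.2, and the limit has sign $\operatorname{int}(\Gamma)$. Hence
$$\varepsilon(u_\lambda)=\operatorname{sp}(\Gamma)\operatorname{int}(\Gamma)$$
for small $\lambda$. Together with Lemma 2, this proves the theorem. ∎

## 6. Two examples

**The unknot.** The standard unknot in $J^1\mathbb R$ has one chord $a$ and two trees, each running to a cusp. Their velocities are opposite, so their intersection signs are opposite. The two cusp normals are also opposite. For the spin structure given by the tangent framing, the spin signs are therefore opposite as well, and $\partial a=\pm(1+1)$. For the bounding spin structure the two terms cancel.

**The first Reidemeister move.** Let $n=1$, and let an edge carry the form $\omega$. A Reidemeister I kink in either of its sheets inserts a $Y_1$-vertex and an end. For both sheets, the table replaces $\omega$ by $-\omega$. The two new cusps have opposite normals, so they contribute $-1$ to the spin sign. The sign of the tree is unchanged.
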